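\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\Fbb{\mathbb{F}}
\def\Sbb{\mathbb{S}}
\def\Acal{\mathcal{A}}
\def\bb{\mathbf{b}}
\def\cc{\mathbf{c}}
\def\ee{\mathbf{e}}
\def\ff{\mathbf{f}}
\def\gv{\mathbf{g}}
\def\hh{\mathbf{h}}
\def\uu{\mathbf{u}}
\def\ww{\mathbf{w}}
\def\xx{\mathbf{x}}
\def\half{\frac{1}{2}}

\begin{document}

\title[Rupel's Quantum Caldero--Chapoton Formula]
{A Short Proof of Rupel's Quantum Caldero--Chapoton Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Main Results}

The cluster variables of a quantum cluster algebra, in the sense of Berenstein and Zelevinsky \cite{BZ}, are defined by a recursion inside a skew-field. Rupel \cite{R1} discovered that many of them can be written down by counting subrepresentations over a finite field, thereby deforming the formula of Caldero and Chapoton \cite{CC}. Our purpose is to give a simpler proof of his main theorem.

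The mechanism is already visible in rank $2$. If $(X_1,X_2)$ and $(X_1,X_2')$ are adjacent clusters, then each of $X_2$, $X_2'$ is a binomial in the other cluster. So the $q$-binomial theorem expands a product
\[(X_2')^{a}\,X_2^{a'}\qquad(a,a'\ge0)\]
in two ways. Up to powers of $q$, the coefficients count subspaces of an $a$-dimensional space in the first cluster, and subspaces of an $a'$-dimensional space in the second. We will see that Rupel's sum is a combination of such products. One expansion gives the sum attached to a representation, and the other gives the sum attached to its reflection.

To state the theorem we fix some notation. Let $\Fbb$ be a field with $q$ elements and write $[b]_+=\max(b,0)$. Let $\tilde B=(b_{ij})$ be an $m\times n$ integer matrix and $\Lambda$ a rational skew-symmetric $m\times m$ matrix with $\tilde B^T\Lambda=(D\,|\,0)$, where $D=\operatorname{diag}(d_1,\ldots,d_n)$ and $d_i\in\ZZ_{>0}$. The valued quiver $Q$ has vertices $1,\ldots,n$, and $\gcd(|b_{ij}|,|b_{ji}|)$ arrows $i\to j$ when $b_{ij}>0$. Oriented cycles are allowed. We write $\Acal_q(Q)$ for the quantum cluster algebra of $(\Lambda,\tilde B)$, and $X^{(\ee)}$, $\ee\in\ZZ^m$, for the normalized monomials of its initial seed (see Section~\ref{def}).

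Let $K_i\subset\bar\Fbb$ be the extension of $\Fbb$ of degree $d_i$. A representation $V$ of $Q$ consists of finite-dimensional $K_i$-spaces $V_i$ and a $(K_i\cap K_j)$-linear map $V_i\to V_j$ for each arrow $i\to j$. Its dimension vector is $[V]=\sum_i(\dim_{K_i}V_i)\alpha_i$, where the $\alpha_i$ are the standard basis vectors. The simple representation with dimension vector $\alpha_i$ is $S_i$. Put $\alpha_i^\vee=\alpha_i/d_i$. The Euler form is given by
\[\langle\alpha_i,\alpha_j\rangle=d_i\delta_{ij}-[d_ib_{ij}]_+\qquad(i,j\le n),\]
and inside it we write $V$ for $[V]$. The \emph{quantum cluster character} of $V$ is the sum over subrepresentations
\begin{equation}\label{eq:char}
X_V=\sum_{M\subset V}q^{-\half\langle M,V/M\rangle}X^{(\xx(M))},
\end{equation}
where
\[
x_j(M)=\begin{cases}-\langle M,\alpha_j^\vee\rangle-\langle\alpha_j^\vee,V/M\rangle&\text{if $j\le n$,}\\
\gamma_j-(\tilde B[M])_j&\text{if $j>n$,}\end{cases}
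\]
and the constant $\gamma_j$ is chosen so that $\min_Mx_j(M)=0$.

\begin{remark}
The main setting of \cite{R1} is $m=n$. There \eqref{eq:char} is Rupel's formula with exponent $-[M]^*-{}^*[V/M]$; see also \cite{R2}. For principal coefficients we get $x_{n+i}(M)=\dim(V/M)_i$, which again agrees with his formula. The constants $\gamma_j$ let us treat all coefficients at once.
\end{remark}

The reflections $\sigma_i(\alpha_i)=-\alpha_i$, $\sigma_i(\alpha_j)=\alpha_j+|b_{ij}|\alpha_i$ ($j\ne i$) generate a Weyl group, with real roots $\Phi=\Phi_+\sqcup\Phi_-$ in $\ZZ^n$. If $k$ is a sink or a source, the mutated quiver $\mu_kQ$ is $Q$ with the arrows at $k$ reversed. A sequence of vertices $k_1,\ldots,k_{r+1}$ is \emph{admissible} if consecutive terms differ and $k_i$ is a sink or a source of $\mu_{k_{i-1}}\cdots\mu_{k_1}Q$ for $1\le i\le r$. We then call the root $\sigma_{k_1}\cdots\sigma_{k_r}(\alpha_{k_{r+1}})$ \emph{admissible} as well.

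\begin{theorem}[{\cite[Theorem 1.4]{R1}}]\label{main}\mbox{}
\begin{enumerate}
\item For each positive admissible root $\alpha$ there is a unique indecomposable representation $V_\alpha$ with dimension vector $\alpha$, and $X_{V_\alpha}$ is a cluster variable of $\Acal_q(Q)$.
\item If $Q$ is acyclic, every non-initial cluster variable of an acyclic seed equals $X_{V_\alpha}$ for some positive admissible root $\alpha$.
\end{enumerate}
\end{theorem}

The exclusion of the initial variables in (2) is tacit in \cite{R1}. We deduce the theorem in Section~\ref{def} from two statements, following the outline of \cite{R1}.

The first, Theorem~\ref{tool}, says that reflecting $V$ corresponds to mutating the initial seed. Rupel proves it by stratifying the Grassmannians of subrepresentations on both sides, combining the strata into a recursion, and matching that recursion with the mutation rule for Laurent monomials, which is an infinite series when an exponent is negative. Our proof, in Section~\ref{pf:tool}, needs only the rank--nullity formula and the finite $q$-binomial theorem. It gives part (1) without even the Laurent phenomenon.

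The second, Proposition~\ref{acyclic}, says that the variables of acyclic seeds can be reached by mutating at sinks and sources. For this Rupel quotes Caldero and Keller \cite[Corollary 4]{CK}, and a reader who grants the same input can stop after Section~\ref{pf:tool}. However, \cite{CK} treats commutative skew-symmetric cluster algebras without coefficients, and it proceeds by proving the Caldero--Chapoton formula. We therefore give a proof for valued quivers in Section~\ref{pf:acyclic}. That proof quotes general theorems on $\cc$-vectors, $\gv$-vectors and root bases. They are not elementary, but none of them concerns quantum characters or says which seeds are acyclic.

The idea of fixing a subrepresentation away from one vertex is due to Derksen, Weyman and Zelevinsky \cite[proof of Lemma 5.2]{DWZ}, who apply it to Euler characteristics; see also \cite{Mou} for reflections of commutative characters. What we add is that over $\Fbb$ the two resulting fibers, with all their powers of $q$, are the two expansions of one product. For acyclic $Q$, Qin \cite{Qin} (equal valuations) and Rupel \cite{R2} (all valuations) extended the formula to all cluster variables, using tilting theory and multiplication formulas. Fu and Zhang \cite{FuZ} have recently studied reflections by means of derived Hall algebras. We use none of these results.

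\section{Definitions and Notation}\label{def}

We first recall mutation from \cite[Sections 3 and 4]{BZ}. The quantum torus of the initial seed has basis $X^{(\ee)}$, $\ee\in\ZZ^m$, with
\[X^{(\ee)}X^{(\ff)}=q^{\half\Lambda(\ee,\ff)}X^{(\ee+\ff)}.\]
Put $X_i=X^{(\alpha_i)}$. The variables with $i\le n$ form the cluster, and the others are frozen. Fix $k\le n$, let $\bb$ be the $k$th column of $\tilde B$, and put $\bb_\pm=[\pm\bb]_+$. A prime will mark the data of the seed mutated at $k$. Its matrix has $k$th row and column negated, and
\[b'_{ji}=b_{ji}+[b_{jk}]_+[b_{ki}]_+-[-b_{jk}]_+[-b_{ki}]_+\qquad(i,j\ne k).\]
Its form is $\Lambda'(\ee,\ff)=\Lambda(E\ee,E\ff)$, where $E\alpha_k=-\alpha_k+\bb_-$ and $E\alpha_j=\alpha_j$ for $j\ne k$. The matrix $D$ is unchanged, so that
\begin{equation}\label{eq:compat}
\Lambda(\bb,\ee)=d_ke_k=\Lambda'(\ee,\bb).
\end{equation}
The new monomials $X'^{(\ee)}$ lie in the skew-field of fractions of the initial torus. They satisfy $X'^{(\ee)}=X^{(\ee)}$ when $e_k=0$, and
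\begin{equation}\label{eq:exch}
X_k'=X^{(-\alpha_k+\bb_+)}+X^{(-\alpha_k+\bb_-)},\qquad
X_k=X'^{(-\alpha_k+\bb_+)}+X'^{(-\alpha_k+\bb_-)}.
\end{equation}
Mutation is an involution, and the cluster variables are the members of all clusters obtained by iterating it. For a representation $V'$ of $\mu_kQ$ we write $X'_{V'}$ for the character \eqref{eq:char} formed in the mutated seed. The two subrepresentations of $S_k$ give the two terms in \eqref{eq:exch}, so
\begin{equation}\label{eq:simple}
X_{S_k}=X_k',\qquad X'_{S_k}=X_k.
\end{equation}

Next we recall the reflection functors of Dlab and Ringel \cite{DR}. Let $k$ be a sink of $Q$. For a representation $W$ of $Q\setminus\{k\}$ put
\[\widehat W=\bigoplus_{j\to k}K_k\otimes_{K_j\cap K_k}W_j,\qquad\text{so that}\quad
\dim_{K_k}\widehat W=\sum_{j\ne k}|b_{kj}|\dim_{K_j}W_j.\]
Here the direct sum runs over arrows. By extension of scalars, a representation $V$ of $Q$ amounts to such a $W$ together with a $K_k$-linear map $\varphi:\widehat W\to V_k$. The trace form identifies $K_k\otimes W_j$ with $\operatorname{Hom}_{K_j\cap K_k}(K_k,W_j)$, naturally in $W_j$. Hence a representation $V'$ of $\mu_kQ$ amounts to $W$ together with a $K_k$-linear map $\psi:V_k'\to\widehat W$.

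The representation $V$ has no summand $S_k$ exactly when $\varphi$ is surjective, and $V'$ has none exactly when $\psi$ is injective. The exact sequences
\begin{equation}\label{eq:ses}
0\longrightarrow V_k'\xrightarrow{\ \psi\ }\widehat W\xrightarrow{\ \varphi\ }V_k\longrightarrow0
\end{equation}
define an equivalence between these two classes of representations, which we denote by $\Sbb_k$ in both directions. In particular, $\Sbb_k$ is a bijection between the indecomposables other than $S_k$ of $Q$ and of $\mu_kQ$, and it acts on their dimension vectors by $\sigma_k$.

\begin{theorem}\label{tool}
Let $k$ be a sink or a source of $Q$, and let $V$ be a representation with no summand $S_k$. Then $X_V=X'_{\Sbb_kV}$.
\end{theorem}

\begin{proposition}\label{acyclic}
If $Q$ is acyclic, each cluster variable of an acyclic seed occurs in a seed obtained from the initial one by mutations at sinks and sources.
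\end{proposition}

These are proved in Sections~\ref{pf:tool} and~\ref{pf:acyclic}. The main theorem follows by two inductions, each carried out for all initial seeds at once.

\begin{proof}[Proof of Theorem~\ref{main}]
(1) Let $\alpha=\sigma_{k_1}\cdots\sigma_{k_r}(\alpha_{k_{r+1}})$ and use induction on $r$. If $\alpha$ is a simple root, as it is when $r=0$, apply \eqref{eq:simple}. Otherwise put $k=k_1$. Then $\alpha'=\sigma_k\alpha$ is a positive root other than $\alpha_k$, and it is given by a shorter admissible sequence in $\mu_kQ$. So $V_\alpha=\Sbb_kV_{\alpha'}$ is the unique indecomposable with dimension vector $\alpha$. By Theorem~\ref{tool}, $X_{V_\alpha}$ equals the cluster variable $X'_{V_{\alpha'}}$.

(2) By Proposition~\ref{acyclic} it suffices to consider a non-initial variable $Z$ reached by $\ell\ge1$ mutations at sinks and sources. Let the first be at $k$. By induction on $\ell$, either $Z=X_k'=X_{S_k}$, or $Z=X'_{V_{\alpha'}}$ for a positive admissible root $\alpha'$ of $\mu_kQ$. In the second case $\alpha'\ne\alpha_k$ by \eqref{eq:simple}, so $Z=X_{\Sbb_kV_{\alpha'}}$ by Theorem~\ref{tool}. The root $\sigma_k\alpha'$ is admissible for $Q$: delete $k$ from the front of the sequence for $\alpha'$ if it is there, and insert it otherwise.
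\end{proof}

\section{An Example}

Consider type $G_2$, with $\tilde B=\left(\begin{smallmatrix}0&3\\-1&0\end{smallmatrix}\right)$, $D=\operatorname{diag}(1,3)$ and sink $k=2$. Write $K_2=\Fbb(\theta)$. In \eqref{eq:ses} take $W=\Fbb^3$, and let $V_2'\subset\widehat W=K_2^3$ be the line through $(1,\theta,\theta^2)$. Then $[V]=(3,2)$ and $[V']=(3,1)$.

Sort the subrepresentations of $V$ and of $V'$ by their subspace $U\subset W$ at vertex $1$. The line $V_2'$ lies in $\widehat U$ only when $U=W$. After removing the common factor $q^{-u(3-u)/2}$, a subspace $U$ of dimension $u$ contributes the following terms.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|}
\hline
u&\text{to }X_V&\text{to }X'_{V'}\\ \hline
0&X^{(-3,-2)}+(q^{3/2}+q^{-3/2})X^{(0,-2)}+X^{(3,-2)}&X'^{(-3,2)}\\ \hline
1&X^{(-3,-1)}+X^{(0,-1)}&X'^{(-3,1)}\\ \hline
2&X^{(-3,0)}&X'^{(-3,0)}\\ \hline
3&X^{(-3,1)}&X'^{(-3,-1)}+X'^{(0,-1)}\\ \hline
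\end{array}
\]
The two entries of each row are equal. Up to a power of $q$, the four rows are $X_1^{-3}$ times $(X_2')^2$, $X_2'$, $1$ and $X_2$.

\section{Proof of Theorem~\ref{tool}}\label{pf:tool}

Put $q_k=q^{d_k}=|K_k|$. The Gaussian binomial coefficient $\binom ap_{q_k}$ counts the subspaces of $K_k^a$ of dimension $p$, and also those of codimension $p$. For $a,a'\ge0$ and $\hh\in\ZZ^m$ with $h_k=0$, set
\[
P(\hh;a,a')=\sum_{p=0}^a\binom ap_{q_k}q_k^{\half p(p+a'-a)}\,X^{(\hh+(a'-a)\alpha_k+p\bb_++(a-p)\bb_-)}.
\]
Define $P'(\hh;a,a')$ by the same formula with $X'$ in place of $X$, keeping the same $\bb_\pm$.

\begin{lemma}\label{twoways}
$P(\hh;a,a')=P'(\hh;a',a)$.
\end{lemma}

\begin{proof}
By \eqref{eq:compat}, the two terms of each sum in \eqref{eq:exch} commute up to a factor $q_k^{\pm1}$. So the $q$-binomial theorem gives
\begin{align*}
(X_k')^a&=\sum_p\binom ap_{q_k}q_k^{\half p(p-a)}X^{(-a\alpha_k+a\bb_-+p\bb)},\\
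X_k^{a'}&=\sum_p\binom {a'}p_{q_k}q_k^{\half p(p-a')}X'^{(-a'\alpha_k+a'\bb_-+p\bb)}.
\end{align*}
Multiply the first line by $X_k^{a'}$ on the right, and the second by $(X_k')^a$ on the left. Using \eqref{eq:compat} and writing $\lambda=\Lambda(\bb_-,\alpha_k)=\Lambda'(\alpha_k,\bb_-)$, we get
\[q^{\half aa'\lambda}P(0;a,a')=(X_k')^aX_k^{a'}=q^{\half aa'\lambda}P'(0;a',a).\]
This is the case $\hh=0$. Now multiply on the left by $X^{(\hh)}=X'^{(\hh)}$. This adds $\hh$ to every exponent. Since $\Lambda(\hh,\bb)=\Lambda'(\hh,\bb)=0$, it also multiplies every term on both sides by the same scalar $q^{\nu/2}$, where
\[\nu=\Lambda\big(\hh,(a'-a)\alpha_k+a\bb_-\big)=\Lambda'\big(\hh,(a-a')\alpha_k+a'\bb_-\big).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tool}]
Exchanging the two seeds if necessary, we assume that $k$ is a sink. Let $V'=\Sbb_kV$ and $W$ be as in \eqref{eq:ses}, with $V_k'=\ker\varphi$. Fix a subrepresentation $U\subset W$. We show that the subrepresentations of $V$ and of $V'$ which restrict to $U$ make equal contributions to $X_V$ and to $X'_{V'}$.

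Put $\uu=[U]$, $\ww=[W/U]$, $v=\dim V_k$, $v'=\dim V_k'$, and
\[a=\dim\big(V_k/\varphi(\widehat U)\big),\qquad a'=\dim\big(V_k'\cap\widehat U\big),\]
with dimensions taken over $K_k$. Rank--nullity gives
\begin{equation}\label{eq:rank}
\dim\widehat U=v-a+a',\qquad\dim\widehat W/\widehat U=v'+a-a'.
\end{equation}

A subrepresentation $M\subset V$ restricting to $U$ is a choice of subspace $M_k\supset\varphi(\widehat U)$. There are $\binom ap_{q_k}$ choices of codimension $p$, and for these $[M]=\uu+(v-p)\alpha_k$ and $[V/M]=\ww+p\alpha_k$. As $k$ is a sink, $\langle\alpha_k,\ww\rangle=0$ and $\langle\uu,\alpha_k^\vee\rangle=-\dim\widehat U$. Thus $\langle M,\alpha_k^\vee\rangle=a-a'-p$, and
\[\langle M,V/M\rangle=\langle\uu,\ww\rangle-d_kp(p+a'-a),\qquad x_k(M)=a'-a.\]

A subrepresentation $M'\subset V'$ restricting to $U$ is a choice of subspace $M'_k\subset V_k'\cap\widehat U$. There are $\binom{a'}p_{q_k}$ choices of dimension $p$, and for these $[M']=\uu+p\alpha_k$ and $[V'/M']=\ww+(v'-p)\alpha_k$. In $\mu_kQ$ we have $\langle\uu,\alpha_k\rangle'=0$ and $\langle\alpha_k^\vee,\ww\rangle'=-\dim\widehat W/\widehat U$, while the two Euler forms agree away from $k$. Thus $\langle\alpha_k^\vee,V'/M'\rangle'=a'-a-p$, and
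\[\langle M',V'/M'\rangle'=\langle\uu,\ww\rangle-d_kp(p+a-a'),\qquad x'_k(M')=a-a'.\]

We claim that for each $j\ne k$ there is an integer $h_j$, depending only on $U$, such that
\begin{equation}\label{eq:h}
\begin{aligned}
x_j(M)&=h_j+p[b_{jk}]_++(a-p)[-b_{jk}]_+,\\
x'_j(M')&=h_j+p[b_{jk}]_++(a'-p)[-b_{jk}]_+.
\end{aligned}
\end{equation}
Granting this, the two contributions are $q^{-\half\langle\uu,\ww\rangle}P(\hh;a,a')$ and $q^{-\half\langle\uu,\ww\rangle}P'(\hh;a',a)$. They are equal by Lemma~\ref{twoways}, and summing over $U$ gives the theorem.

For $j\le n$ we have $b_{jk}\ge0$, and by definition both exponents in \eqref{eq:h} equal $-\langle\uu,\alpha_j^\vee\rangle-\langle\alpha_j^\vee,\ww\rangle+pb_{jk}$. This finishes the proof when $m=n$.

For $j>n$, the two lines of \eqref{eq:h} hold with the respective constants
\[h_j=\gamma_j-(\tilde B\uu)_j-vb_{jk}-a[-b_{jk}]_+,\qquad h_j'=\gamma_j'-(\tilde B'\uu)_j-a'[-b_{jk}]_+.\]
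Matrix mutation gives $(\tilde B'\uu)_j=(\tilde B\uu)_j-[-b_{jk}]_+\dim\widehat U$. So by \eqref{eq:rank} the difference $h_j-h_j'=\gamma_j-\gamma_j'-v[b_{jk}]_+$ does not depend on $U$. Now $h_j$ and $h_j'$ are the least values of $x_j(M)$ and $x'_j(M')$ as $p$ varies. By the choice of $\gamma_j$ and $\gamma_j'$, each has minimum $0$ as $U$ varies. Hence $h_j=h_j'$.
\end{proof}

\section{Proof of Proposition~\ref{acyclic}}\label{pf:acyclic}

Let $Q$ be acyclic. In this section the Euler form and the roots are always those of $Q$, whereas $(b_{ij})$ is the exchange matrix of the seed under discussion. Put $(\ee,\ff)=\langle\ee,\ff\rangle+\langle\ff,\ee\rangle$, and let $s_\cc$ be the reflection in a root $\cc$ with respect to this form. Define ${}^*\ee$ and $\ee^*$ by $\langle\ff,\ee\rangle=\ff^TD\,{}^*\ee$ and $\langle\ee,\ff\rangle=\ff^TD\,\ee^*$ for all $\ff$. Both operations are injective, because $Q$ is acyclic.

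Every seed has $\cc$-vectors $\cc_1,\ldots,\cc_n$ and $\gv$-vectors $\gv_1,\ldots,\gv_n$ in $\ZZ^n$, with $\cc_j=\gv_j=\alpha_j$ in the initial seed \cite{FZ}. We quote four facts.

\begin{enumerate}
\item[(A)] Each $\cc_j$ lies in $\Phi$. For $i\ne j$, at least one of $\langle\cc_i,\cc_j\rangle$ and $\langle\cc_j,\cc_i\rangle$ is zero. Moreover $\langle\cc_i,\cc_j\rangle\le0$ if the two roots have the same sign, and $\langle\cc_i,\cc_j\rangle=0$ if $\cc_i<0<\cc_j$. This is \cite[Theorems 1.1 and 1.4]{ST}, read in the Grothendieck group.

\item[(B)] We have $d_ib_{ij}=\langle\cc_j,\cc_i\rangle-\langle\cc_i,\cc_j\rangle$, and the $\gv_j$ form a basis of $\ZZ^n$ with $\cc_i^TD\gv_j=d_i\delta_{ij}$ \cite{NZ}. No row of the matrix $(\gv_1\cdots\gv_n)$ has entries of both signs \cite[Theorem 5.11]{GHKK}.

\item[(C)] A cluster variable is determined by its $\gv$-vector. See \cite{GHKK} for principal coefficients, \cite[Theorem 3.7]{FZ} for the passage to other coefficients, and \cite[Lemma A.4]{FHOO} for the passage to quantum variables. By the Laurent phenomenon \cite[Corollary 5.2]{BZ}, equalities for formal $q$ specialize to $q=|\Fbb|$.

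\item[(D)] Suppose $Q$ is connected. Let $\beta_1,\ldots,\beta_n\in\Phi$ be linearly independent, and suppose that the numbers $2(\beta_i,\beta_j)/(\beta_i,\beta_i)$ form an indecomposable generalized Cartan matrix. If the orbits of the $\beta_j$ under the group generated by their reflections make up $\Phi$, then $\{\beta_j\}=\pm w\{\alpha_j\}$ for some $w$ in the Weyl group. See \cite[Theorem 4.1]{HRT}, and compare \cite[Proposition 5.9]{Kac}.
\end{enumerate}

By (A) and (B), whenever $i\ne j$ and $b_{ij}\ge0$ we have
\begin{equation}\label{eq:arrow}
\begin{cases}
\langle\cc_i,\cc_j\rangle=0,\quad\langle\cc_j,\cc_i\rangle=d_ib_{ij}&\text{if $\cc_i<0<\cc_j$,}\\
\langle\cc_i,\cc_j\rangle=-d_ib_{ij},\quad\langle\cc_j,\cc_i\rangle=0&\text{otherwise.}
\end{cases}
\end{equation}
If $\varepsilon$ is the sign of $\cc_k$, the mutation rule for $\cc$-vectors reads
\begin{equation}\label{eq:cmut}
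\cc_k'=-\cc_k,\qquad\cc_j'=\cc_j+[\varepsilon b_{kj}]_+\cc_k\quad(j\ne k).
\end{equation}
When $\varepsilon b_{kj}>0$, \eqref{eq:arrow} gives $(\cc_k,\cc_j)=-d_k|b_{kj}|$. It follows by induction that $\langle\cc_j,\cc_j\rangle=d_j$ and that $\cc_j'$ is either $\cc_j$ or $s_{\cc_k}\cc_j$. So in every seed the $s_{\cc_j}$ generate the Weyl group, and the orbits of the $\cc_j$ make up $\Phi$.

Given an acyclic seed, order its vertices so that all arrows point forward. Mutate at the vertices cyclically in this order, and also run the process backwards. We call the resulting doubly infinite sequence of seeds a \emph{belt}. Each forward step is a mutation at a source $k$. The step is \emph{green} if $\cc_k>0$ before it, and \emph{red} otherwise. The next lemma is a numerical form of the Auslander--Reiten translation.

\begin{lemma}\label{step}
Consider a step of a belt at the vertex $k$.
\begin{enumerate}
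\item If it is green, then $\cc_j'=s_{\cc_k}\cc_j$ for all $j$, and $\gv_k={}^*\cc_k$, $\gv_k'=-\cc_k^*$.
\item If it is red, then $\cc_j'=\cc_j$ for $j\ne k$, and $\gv_k=-\alpha_i$, $\gv_k'=\alpha_i$ for some $i$.
\end{enumerate}
In particular, each of $\gv_k$, $\gv_k'$ determines the other, by a rule depending only on $Q$.
\end{lemma}

\begin{proof}
Since $b_{kj}\ge0$ for all $j$, the claims about $\cc$-vectors follow from \eqref{eq:arrow} and \eqref{eq:cmut}. In the green case these formulas also give $\langle\cc_j,\cc_k\rangle=d_k\delta_{jk}=-\langle\cc_k,\cc_j'\rangle$, which identifies $\gv_k$ and $\gv_k'$ by (B).

In the red case, (B) shows that the step negates the $k$th column of $(\gv_1\cdots\gv_n)$ and fixes the others. The rows have constant sign both before and after, so a row with a nonzero entry in column $k$ has no other nonzero entry. The matrix is invertible over $\ZZ$, hence $\gv_k=\pm\alpha_i$. The sign is negative because $\cc_k<0$ and $\cc_k^TD\gv_k>0$.

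Finally, a positive root $\cc$ has $\cc^TD\,{}^*\cc=\cc^TD\,\cc^*>0$, so neither ${}^*\cc$ nor $\cc^*$ is of the form $-\alpha_i$. Thus either of $\gv_k$, $\gv_k'$ determines the color of the step, and then the other vector.
\end{proof}

\begin{lemma}\label{red}
A belt has a red step at every vertex.
\end{lemma}

\begin{proof}
We follow the signs of the numbers $(\cc_i,\cc_j)$, as in Seven's work on quasi-Cartan companions \cite{Seven}. Call an arrow $i\to j$ \emph{positive} if $(\cc_i,\cc_j)>0$. By \eqref{eq:arrow} this happens exactly when $\cc_i<0<\cc_j$, and all other arrows have $(\cc_i,\cc_j)<0$. By Lemma~\ref{step}, a green step preserves these signs, and a red step at $k$ changes them exactly for the arrows at $k$. So each edge at $k$ is positive just before or just after a red step at $k$.

Conversely, let $i\to j$ be positive in some seed of the belt. It keeps its sign and direction as long as neither end is mutated. The next step at one of its ends is therefore at $i$, with $\cc_i<0$. The previous one was at $j$, and it produced $\cc_j>0$. Both steps are red. Hence the vertices having a red step form a union of connected components, and the other components never carry a positive arrow.

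Suppose some component has no red step. Mutation preserves components, and by \eqref{eq:cmut} different components do not interact, so we may assume that this component is all of $Q$. Then in each seed of the belt $(\cc_i,\cc_j)=-d_i|b_{ij}|$ for $i\ne j$, and (D) applies to the $\cc_j$. Let $\Psi$ be the set of roots that are nonnegative combinations of the $\cc_j$. Then $\Psi=\pm w\Phi_+$, so one of the sets $\Psi\cap\Phi_+$ and $\Psi\cap\Phi_-$ is finite. But every step is green, and replaces $\Psi$ by
\[s_{\cc_k}\Psi=(\Psi\setminus\{\cc_k\})\cup\{-\cc_k\},\qquad\cc_k\in\Phi_+.\]
The first set thus loses an element at every step forward, and the second at every step backward. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{acyclic}]
Let $Z$ be the $k$th variable of an acyclic seed. Along a belt through this seed, consider the doubly infinite sequence of successive $\gv$-vectors at the vertex $k$. By Lemmas~\ref{red} and~\ref{step}(2), it contains some $\alpha_i$. So does the sequence at the vertex $i$ along a belt through the initial seed. By Lemma~\ref{step}, the two sequences agree up to a shift. Hence $Z$ has the same $\gv$-vector as a variable in the belt through the initial seed, and by (C) it equals that variable.
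\end{proof}

\end{document}
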